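\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\No}{\mathbf{No}(\omega_1)}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\res}{{\restriction}}

\begin{document}

\title{Real Closed Fields with the Order Type of $\No$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dales and Woodin asked whether an ordered abelian group that is the union of a chain of short subsets must be the union of a chain of short subgroups. We show that the answer is yes if $2^{\aleph_0}\le\aleph_2$ and no if $2^{\aleph_0}\ge\aleph_4$, and we determine exactly when it is yes if $2^{\aleph_0}=\aleph_3$. The corresponding assertion for ordered fields is equivalent to the continuum hypothesis.
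\end{abstract}

A linear order is {\em short} if it contains no copy of $\omega_1$ or of its reverse, and it is a {\em $\beta_1$-set} if it is the union of a chain of short subsets. An ordered abelian group is a {\em $\beta_1$-group} if it is the union of a chain of short subgroups, and an ordered field is a {\em $\beta_1$-field} if it is the union of a chain of short subfields. A linear order is $\eta_1$ if for all countable, possibly empty, subsets $A<B$ there is $x$ with $A<x<B$.

Erd\H os, Gillman and Henriksen \cite{EGH} proved that any two real closed $\eta_1$-fields of cardinality $\aleph_1$ are isomorphic. Such fields exist only under the continuum hypothesis (CH). Esterle found a version of this theorem that is meaningful without CH. Up to isomorphism there is exactly one $\eta_1$-set that is a $\beta_1$-set, exactly one divisible $\eta_1$-group that is a $\beta_1$-group, and exactly one real closed $\eta_1$-field that is the union of a chain of short subfields containing $\R$ (see \cite{DW}, Theorems 1.15 and 1.48 and Corollary 2.33). These are the ordered set, the additive group and the field $\No$ of surreal numbers of countable length.

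Is it enough in these theorems to put the hypothesis on the order alone? The difficulty is that a short subset need not generate a short subgroup. The first of the open questions in the book of Dales and Woodin \cite{DW} asks whether an ordered abelian group that is a $\beta_1$-set must be a $\beta_1$-group. Aschenbrenner and Pynn-Coates \cite{AP}, who write ``moderate'' for $\beta_1$, recently extended Esterle's theorem to $\No$ as a differential field. They record the question as still open, and note that the answer is positive under CH.

We answer the question, and also its analogue for fields. Write $\cc=2^{\aleph_0}$. In \S\ref{free} we define a cardinal $\kappa$, which is always $\aleph_2$ or $\aleph_3$. In \S\ref{small} and \S\ref{dense} we prove that the answer for groups is positive if and only if $\cc\le\kappa$. It is therefore positive when $\cc\le\aleph_2$ and negative when $\cc\ge\aleph_4$. When $\cc=\aleph_3$ it is positive exactly if there is no weak Kurepa tree and $\omega_2$ has no stationary approachable set of points of cofinality $\omega_1$. In \S\ref{fields} we prove that the answer for fields is positive if and only if CH holds. Indeed, if CH fails there are $2^{\cc}$ real closed fields, none embeddable in another, whose ordered additive and multiplicative groups are isomorphic to those of $\No$.

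Our fields lie between $\No$ and its Scott (that is, Cauchy) completion. We compare them by asking which cuts given by Cauchy sequences are realized. Marker, Schmerl and Steinhorn \cite{MSS} used such cuts, placed along stationary sets, to distinguish real closures of $\omega_1$-like models of arithmetic. The argument of \S\ref{small} adapts Hill's separable subgroups \cite{Hill}, and the chains used there are a valuation theoretic form of the $\aleph_1$-constructions in \cite{AP}. A comparable change of behavior between $\aleph_2$ and $\aleph_3$ is known for $\sigma$-filtered and tightly $\sigma$-filtered Boolean algebras; see Geschke \cite{Ge}.

We work in ZFC. A short set has countable cofinality, where we count the case of a greatest element as countable cofinality. A countable union of short sets is short. It follows that the chains in the definitions above can be taken to be increasing and indexed by $\omega_1$ (compare \cite{AP}, Lemma 1.15), and that the $\beta_1$-sets are the unions of at most $\aleph_1$ short sets.

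The natural valuation $v$ of an ordered abelian group $G$ is given by $v(g)\ge v(h)$ if and only if $|g|\le n|h|$ for some $n$. We put $v(0)=\infty$ and write $v(G)$ for the set of values of nonzero elements. We often use the following observation.
\begin{equation}\label{obs}
\mbox{If $Z\subseteq G$ is short and $g\in G$, then $\{v(g-z):z\in Z\}$ is short.}
\end{equation}
Indeed, if $(v(g-z_\alpha))_{\alpha<\omega_1}$ is strictly monotone, then so is $(|g-z_\alpha|)_{\alpha<\omega_1}$, and uncountably many $z_\alpha$ lie on the same side of $g$.

\section{Free Families}\label{free}

By a {\em family} we mean a set $\F$ of functions with domain $\omega_1$. Put
$$T(\F)=\{f\res\alpha: f\in\F,\ \alpha<\omega_1\}.$$
We call $\F$ {\em free} if there are ordinals $\alpha(f)<\omega_1$ such that the map $f\mapsto f\res\alpha(f)$ is injective on $\F$.

It suffices that this map have fibers of size at most $\aleph_1$. To see this, number the members of each fiber by distinct countable ordinals $\beta(f)$, and replace $\alpha(f)$ by $\langle\alpha(f),\beta(f)\rangle$, where $\langle\cdot,\cdot\rangle:\omega_1\times\omega_1\to\omega_1$ is an injection with $\langle\alpha,\beta\rangle\ge\alpha$. Consequently, a union of at most $\aleph_1$ free families is free. In particular every family of size at most $\aleph_1$ is free.

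Let $\lambda\ge\aleph_2$ be regular. We say that $S\subseteq\lambda$ is {\em approachable} if there is a list $(s_\xi)_{\xi<\lambda}$ of sets such that each $\delta\in S$ has a cofinal subset of order type $\omega_1$ whose proper initial segments all belong to $\{s_\xi:\xi<\delta\}$. Up to nonstationary sets, these are the members of Shelah's ideal $I[\lambda]$ that consist of ordinals of cofinality $\omega_1$.

\begin{Theorem}[Shelah \cite{Sh}, \S1]\label{shelah}
Every regular $\lambda\ge\aleph_3$ has a stationary approachable subset.
\end{Theorem}

The next lemma is standard.

\begin{Lemma}\label{ladders}
{\rm (i)} If $\cc\le\aleph_2$, then $\omega_2$ has a stationary approachable subset.

{\rm (ii)} If $\lambda$ has a stationary approachable subset, then there is a family of size $\lambda$ that is not the union of fewer than $\lambda$ free families.
\end{Lemma}

\begin{proof}
(i) List all countable subsets of $\omega_2$ as $(s_\xi)_{\xi<\omega_2}$. Given a club $C$, choose an increasing sequence $(\delta_\alpha)_{\alpha<\omega_1}$ in $C$ such that $\{\delta_\beta:\beta<\alpha\}$ is listed before $\delta_\alpha$. Its supremum lies in $C$ and has a cofinal subset of the required kind.

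(ii) Let $S$ be stationary and approachable. For $\delta\in S$ let $f_\delta$ be the increasing enumeration of the given cofinal subset of $\delta$. Since $S$ is not the union of fewer than $\lambda$ nonstationary sets, it is enough to show that $\{f_\delta:\delta\in S'\}$ is not free when $S'\subseteq S$ is stationary. Given the ordinals $\alpha(f_\delta)$, the range of $f_\delta\res\alpha(f_\delta)$ is $s_\xi$ for some $\xi<\delta$. By Fodor's lemma two members of $S'$ give the same $\xi$, and hence the same restriction.
\end{proof}

For the rest of the paper, {\em $\kappa$ is the least size of a family that is not free.}

\begin{Corollary}\label{kappa}
We have $\aleph_2\le\kappa\le\aleph_3$. If {\rm CH} fails, then $\kappa\le\cc$.\qed
\end{Corollary}

The value of $\kappa$ can be described in familiar terms. A {\em weak Kurepa tree} is a tree of height $\omega_1$ and size $\aleph_1$ with at least $\aleph_2$ cofinal branches.

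\begin{Proposition}\label{which}
$\kappa=\aleph_2$ if and only if there is a weak Kurepa tree or $\omega_2$ has a stationary approachable subset.
\end{Proposition}

\begin{proof}
The cofinal branches of a weak Kurepa tree have only $\aleph_1$ proper initial segments, so no $\aleph_2$ of them form a free family. Together with Lemma~\ref{ladders}(ii), this proves one direction.

Assume that neither object exists, and let $|\F|=\aleph_2$. For $\E\subseteq\F$ let $\overline\E$ be the set of $f\in\F$ such that $f\res\alpha\in T(\E)$ for all $\alpha<\omega_1$. If $|\E|\le\aleph_1$ then $|\overline\E|\le\aleph_1$, as there is no weak Kurepa tree. So $\F$ is the union of a continuous chain $(\F_\nu)_{\nu<\omega_2}$ of sets of size at most $\aleph_1$ with $\F_0=\emptyset$ and $\overline{\F_\nu}\subseteq\F_{\nu+1}$.

For $s\in T(\F)$ let $h(s)$ be the least $\nu$ with $s\in T(\F_\nu)$, and put $H(s)=\{h(s\res\beta):\beta<{\rm dom}(s)\}$. List the sets $H(s)$ in a sequence of length $\omega_2$. There is a club $C$ of limit ordinals $\nu$ such that $H(s)$ is listed before $\nu$ whenever $s\in T(\F_\nu)$.

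Suppose that $\nu\in C$ and $f\in\overline{\F_\nu}\setminus\F_\nu$. The nondecreasing function $\alpha\mapsto h(f\res\alpha)$ takes values below $\nu$. It is unbounded in $\nu$, since a bound $\mu<\nu$ would give $f\in\overline{\F_\mu}\subseteq\F_\nu$. Its range therefore has order type $\omega_1$, and each proper initial segment of the range is some $H(f\res\alpha)$. Thus $\{\nu\in C:\overline{\F_\nu}\ne\F_\nu\}$ is approachable, and so nonstationary.

Passing to a club, we may assume that $\overline{\F_\nu}=\F_\nu$ for all $\nu$. For $f\in\F_{\nu+1}\setminus\F_\nu$ choose $\alpha(f)$ with $f\res\alpha(f)\notin T(\F_\nu)$. Then $f\res\alpha(f)$ determines $\nu$, so the fibers of $f\mapsto f\res\alpha(f)$ have size at most $\aleph_1$. Hence $\F$ is free.
\end{proof}

\begin{Remark}\label{models}
Both values of $\kappa$ are compatible with $\cc=\aleph_3$. If $\aleph_3$ Cohen reals are added to a model of GCH, then the ground model tree $2^{<\omega_1}$ is a weak Kurepa tree and $\kappa=\aleph_2$. In the other direction, Mitchell \cite{Mi} showed from large cardinals that $\omega_2$ may have no stationary approachable subset. Starting from two supercompact cardinals, Mohammadpour and Veli\v ckovi\'c \cite{MV} obtained this in a model of $\cc=\aleph_3$ and ISP$(\omega_2)$. The latter principle excludes weak Kurepa trees \cite{CK}, so $\kappa=\aleph_3$ in their model.
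\end{Remark}

\section{$\beta_1$-Sets v. $\beta_1$-Groups}\label{small}

Here we establish the positive half of the answer.

\begin{Theorem}\label{positive}
Let $G$ be an ordered abelian group with $|G|\le\kappa$. If $G$ is a $\beta_1$-set, then $G$ is a $\beta_1$-group.
\end{Theorem}

We first record the known results that are needed here and later.

\begin{Fact}\label{facts}
{\rm (i)} Every $\beta_1$-set has cardinality at most $\cc$.

{\rm (ii)} An ordered abelian group $G$ is short if and only if $v(G)$ is short.

{\rm (iii)} Any two $\eta_1$-sets that are $\beta_1$-sets are isomorphic, and so are any two divisible $\eta_1$-groups that are $\beta_1$-groups.

{\rm (iv)} Every $\beta_1$-field embeds in every real closed $\eta_1$-field.
\end{Fact}

For (i) and (ii) see \cite{AP}, Corollary 1.9 and Lemma 2.1. Part (iii) is Esterle's theorem quoted above, and (iv) follows from \cite{AP}, Lemma 2.6, by induction along the chain.

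The divisible hull of $G$ is the union of the countably many sets $\frac1nG$, and a subgroup of a $\beta_1$-group is a $\beta_1$-group. So for the rest of the section we assume that $G$ is an ordered $\Q$-vector space and a $\beta_1$-set. Write $G=\bigcup_{\alpha<\omega_1}Z_\alpha$, where the $Z_\alpha$ are short and increasing. By (\ref{obs}), the sets $V_\alpha=\{v(z):0\ne z\in Z_\alpha\}$ are short, and their union is $v(G)$.

Given subspaces $H\subseteq H'$ of $G$, we say that $H$ is {\em separable} in $H'$ if $\{v(g-h):h\in H\}$ has countable cofinality for every $g\in H'$.

\begin{Lemma}\label{chain}
Suppose that $G$ is the union of a continuous well ordered chain of subspaces $H_\xi$ such that $H_0=0$ and each $H_\xi$ is separable and of codimension at most $\aleph_1$ in $H_{\xi+1}$. Then $G$ is a $\beta_1$-group.
\end{Lemma}

\begin{proof}
If $C$ is a countable subspace of $H_{\xi+1}$, then $H_\xi+C$ is separable in $H_{\xi+1}$, because a countable union of sets of countable cofinality has countable cofinality. Refining the chain, we may thus assume that $H_{\xi+1}=H_\xi\oplus\Q g_\xi$. The $g_\xi$ form a basis of $G$. Choose a countable $C_\xi\subseteq H_\xi$ such that $\{v(g_\xi-h):h\in C_\xi\}$ is cofinal in $\{v(g_\xi-h):h\in H_\xi\}$. By recursion on $\xi$, choose $\rho(\xi)<\omega_1$ so that
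\begin{itemize}
\item[(a)] $v(g_\xi-h)\in V_{\rho(\xi)}$ for all $h\in C_\xi$;
\item[(b)] $\rho(\zeta)\le\rho(\xi)$ whenever $g_\zeta$ occurs in the expansion of a member of $C_\xi$.
\end{itemize}
Let $G_\alpha$ be the span of $\{g_\xi:\rho(\xi)\le\alpha\}$. These subspaces form a chain with union $G$. By Fact~\ref{facts}(ii) it suffices to show that $v(g)\in V_\alpha$ for every nonzero $g\in G_\alpha$.

We use induction on the largest index $\xi$ occurring in $g$. After scaling, $g=g_\xi-h$ with $h\in G_\alpha\cap H_\xi$. Choose $h'\in C_\xi$ with $v(g_\xi-h')\ge v(g)$. If equality holds, then (a) applies. Otherwise $v(g)=v(h'-h)$. Since $h'-h\in G_\alpha\cap H_\xi$ by (b), the induction hypothesis applies.
\end{proof}

\begin{Lemma}\label{club}
If $|G|=\lambda$ is regular and $\lambda\ge\aleph_2$, then $G$ is the union of a continuous chain $(H_\xi)_{\xi<\lambda}$ of subspaces of size less than $\lambda$, each separable in $G$, with $H_0=0$.
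\end{Lemma}

\begin{proof}
Call a subspace $H$ {\em full} if for all $h,h'\in H$ and $\alpha<\omega_1$ the set
$$\{z\in Z_\alpha:v(z-h')>v(h'-h)\}$$
is empty or meets $H$. The zero subspace is full, the union of a chain of full subspaces is full, and each set of size less than $\lambda$ lies in a full subspace of size less than $\lambda$. So it is enough to show that a full subspace $H$ is separable in $G$.

Let $g\in Z_\alpha$. We may assume that $\{v(g-h):h\in H\}$ has no greatest element. Given $h\in H$, choose $h'\in H$ with $v(g-h')>v(g-h)$. Then $v(h'-h)=v(g-h)$, so $g$ belongs to the displayed set. That set therefore contains some $z\in H$, and $v(g-z)>v(g-h)$. Thus $\{v(g-z):z\in Z_\alpha\cap H\}$ is cofinal in $\{v(g-h):h\in H\}$, and it is short by (\ref{obs}).
\end{proof}

These two lemmas settle the case $|G|=\aleph_2$. The next one takes us one cardinal further when $\kappa=\aleph_3$.

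\begin{Lemma}\label{refine}
Suppose that $\kappa=\aleph_3$, that $H$ is separable in $H'$, and that $H'$ is the union of a continuous chain $(N_\nu)_{\nu<\omega_2}$ of subspaces of size at most $\aleph_1$. Then $H+N_\nu$ is separable in $H'$ for all $\nu$ in a club.
\end{Lemma}

\begin{proof}
For $x\in H'$ let $d(x)$ be the initial segment of $v(G)\cup\{\infty\}$ generated by $\{v(x-h):h\in H\}$. Each $d(x)$ has countable cofinality. These sets are linearly ordered by inclusion, and they satisfy $d(-x)=d(x)$ and $d(x+y)\supseteq d(x)\cap d(y)$. As for any valuation, $d(x)\subsetneq d(y)$ implies $d(x-y)=d(x)$.

Suppose that the lemma fails. Then for each $\nu$ in a stationary set $S$ of limit ordinals there is $g_\nu\in H'$ such that
$$C_\nu=\bigcup_{n\in N_\nu}d(g_\nu-n)$$
has uncountable cofinality. In particular $C_\nu\subseteq v(G)$, and
\begin{equation}\label{proper}
d(g_\nu-n)\subsetneq C_\nu\quad\mbox{for all }n\in N_\nu.
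\end{equation}
Define a function $f_\nu$ on $\omega_1$ by
$$f_\nu(\beta)=\{x\in H':C_\nu\cap V_\beta\subseteq d(g_\nu-x)\}.$$
The family $\{f_\nu:\nu\in S\}$ has size at most $\aleph_2$, so it is free. Fix ordinals $\alpha(f_\nu)$ witnessing this.

Let $\nu\in S$ and $\alpha=\alpha(f_\nu)$. The short set $C_\nu\cap V_\alpha$ is bounded in $C_\nu$, so it is contained in $d(g_\nu-n)$ for some $n\in N_\nu$. By (\ref{proper}) there is $n'\in N_\nu$ with $d(g_\nu-n)\subsetneq d(g_\nu-n')$, and then $d(g_\nu-n)=d(n'-n)$. For $\beta\le\alpha$ we now have $C_\nu\cap V_\beta=d(n'-n)\cap V_\beta$. As this set is contained in $d(g_\nu-n)$,
$$f_\nu(\beta)=\{x\in H':d(n'-n)\cap V_\beta\subseteq d(n-x)\}.$$
Thus the triple $(\alpha,n,n')$ determines $f_\nu\res\alpha(f_\nu)$, and hence determines $f_\nu$.

Since $n,n'\in N_\mu$ for some $\mu<\nu$, Fodor's lemma gives a stationary $S'\subseteq S$ on which the triple is constant. Choose $\nu<\nu'$ in $S'$ with $g_\nu\in N_{\nu'}$. For every $\beta$ we have $g_\nu\in f_\nu(\beta)=f_{\nu'}(\beta)$. Hence $C_{\nu'}\subseteq d(g_{\nu'}-g_\nu)$, contrary to (\ref{proper}).
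\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
If $|G|\le\aleph_1$, then $G$ is the union of a chain of countable subgroups. If $|G|=\aleph_2$, apply Lemma~\ref{chain} to the chain given by Lemma~\ref{club}. If $|G|=\aleph_3=\kappa$, use Lemma~\ref{refine} to refine each step of that chain into steps of codimension at most $\aleph_1$, and then apply Lemma~\ref{chain}.
\end{proof}

\section{Dense Extensions of $\No$}\label{dense}

We now show that the bound in Theorem~\ref{positive} is exact, even for additive groups of real closed fields.

\begin{Theorem}\label{groups}
The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\cc\le\kappa$;
\item[{\rm (ii)}] every ordered abelian group that is a $\beta_1$-set is a $\beta_1$-group;
\item[{\rm (iii)}] if a real closed field is order isomorphic to $\No$, then its ordered additive group is isomorphic to that of $\No$.
\end{itemize}
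\end{Theorem}

The proof uses a construction that will be needed again in \S\ref{fields}.

\subsection*{Hahn series}

Let $\Gamma$ be the ordered additive group of $\No$. It is the union of an increasing chain $(\Gamma_\alpha)_{\alpha<\omega_1}$ of short $\R$-linear subspaces (\cite{AP}, Example 2.7). Since $\Gamma$ is $\eta_1$, its short subsets are bounded. So, passing to a subchain, we can fix elements
$$\gamma_\alpha\in\Gamma_{\alpha+1}\quad\mbox{with}\quad\gamma_\alpha>\Gamma_\alpha.$$
The $\gamma_\alpha$ are positive and cofinal in $\Gamma$, and $2\gamma_\alpha<\gamma_\beta$ for $\alpha<\beta$.

We work in the real closed Hahn field $\R((\Gamma))$, where $v(\sum r_\gamma t^\gamma)$ is the least $\gamma$ with $r_\gamma\ne0$. All real closures are taken inside this field. Put $R_\alpha=\R((\Gamma_\alpha))$ and $R=\bigcup_{\alpha<\omega_1}R_\alpha$. Each $R_\alpha$ is real closed, and is short by Fact~\ref{facts}(ii). The field $R$ consists of the series with countable support, and it is $\eta_1$ by a theorem of Alling \cite{Al}. By Esterle's theorem, $R\cong\No$.

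Let $O_\alpha$ be the convex hull of $R_{\alpha+1}$ in $\R((\Gamma))$. This is a valuation ring with maximal ideal $\mm_\alpha=\{z:v(z)>\Gamma_{\alpha+1}\}$. For $z\in O_\alpha$ let $\pi_\alpha z$ be obtained from $z$ by deleting the terms whose exponents exceed $\Gamma_{\alpha+1}$. Then $\pi_\alpha$ is a ring homomorphism with kernel $\mm_\alpha$. It preserves $\le$ and is the identity on $R_{\alpha+1}$.

\subsection*{Adjoining points of missing lines}

Let $\F$ be a family with $|\F|\le\cc$. Fix a $\Q$-linearly independent set $P\subseteq[1,2]$ of size $\cc$, and maps $p,q:T(\F)\to P$ with disjoint ranges such that $p$ is injective. The map $q$ will be constant at the end of this section and injective in \S\ref{fields}; for now it is arbitrary. Choose distinct members $x_f$ ($f\in\F$) of a transcendence basis of $\R$ over $\Q$, and put
$$a_f=\sum_{\alpha<\omega_1}t^{p(f\res\alpha)\gamma_\alpha},\qquad
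b_f=\sum_{\alpha<\omega_1}t^{q(f\res\alpha)\gamma_\alpha},\qquad
y_f=a_f+b_fx_f.$$
These elements lie in every $O_\alpha$. We adjoin to $R$ the point $(x_f,y_f)$ of the line $Y=a_f+b_fX$, without the coefficients of the line. Precisely, for $\E\subseteq\F$ let $K(\E)$ and $K_\alpha(\E)$ be the real closures of $R(y_f:f\in\E)$ and $R_\alpha(y_f:f\in\E)$, and let $K=K(\F)$.

The elements $\pi_\alpha a_f$ and $\pi_\alpha b_f$ are the partial sums over the indices $\le\alpha$. They lie in $R_{\alpha+1}$, depend only on $f\res\alpha$, and satisfy
\begin{equation}\label{trunc}
\pi_\alpha a_f\in t^{p(f\res\alpha)\gamma_\alpha}+R_\alpha,\qquad
\pi_\alpha b_f\in t^{q(f\res\alpha)\gamma_\alpha}+R_\alpha.
\end{equation}
The monomials $t^{r\gamma_\alpha}$ ($r\in P$) are algebraically independent over $R_\alpha$, since their values are $\Q$-linearly independent modulo $\Gamma_\alpha$.

Call $\E\subseteq\F$ {\em $\alpha$-separated} if the map $f\mapsto f\res\alpha$ is injective on $\E$. An $\alpha$-separated set is $\beta$-separated for all $\beta\ge\alpha$, and each countable set is $\alpha$-separated for some $\alpha$.

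\begin{Lemma}\label{indep}
Let $\E$ be $\alpha$-separated. Then:
\begin{itemize}
\item[{\rm (i)}] the elements $\pi_\alpha y_f$, for $f\in\E$, are algebraically independent over the field $R_\alpha(\pi_\alpha b_g:g\in\F)$;
\item[{\rm (ii)}] $K_\alpha(\E)\subseteq O_\alpha$, and $\pi_\alpha$ embeds $K_\alpha(\E)$ in $R_{\alpha+1}$;
\item[{\rm (iii)}] for every $g\in\F$, $\pi_\alpha b_g$ is transcendental over $\pi_\alpha K_\alpha(\E)$.
\end{itemize}
\end{Lemma}

\begin{proof}
The numbers $p(f\res\alpha)$, for $f\in\E$, are distinct and lie outside the range of $q$. So (i) follows from (\ref{trunc}). By (i), every nonzero element of $R_\alpha[y_f:f\in\E]$ is a unit of $O_\alpha$. Hence $O_\alpha$ contains the fraction field of this ring and, being integrally closed, contains $K_\alpha(\E)$. On this field $\pi_\alpha$ is injective, and its image is algebraic over $R_\alpha(\pi_\alpha y_f:f\in\E)$. As $R_{\alpha+1}$ is real closed, (ii) follows. Finally, $\pi_\alpha b_g$ is transcendental over $R_\alpha$ by (\ref{trunc}), and with (i) this gives (iii).
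\end{proof}

Applying (i) to finite sets $\E$ and large $\alpha$, we see that the $y_f$ are algebraically independent over $R$.

\subsection*{Derivations}

Let $\partial_f$ be the derivation of $\R$ that sends $x_f$ to $1$ and the other members of the transcendence basis to $0$. Extend it to a derivation of $\R((\Gamma))$ by
$$\partial_f\sum r_\gamma t^\gamma=\sum(\partial_fr_\gamma)t^\gamma.$$
The $\partial_f$ commute with one another and with each $\pi_\alpha$. They map each $R_\alpha$ to itself and satisfy $v(\partial_fz)\ge v(z)$. Also $\partial_fy_f=b_f$, while $\partial_fy_g=0$ for $g\ne f$. An element of $R$ has only countably many nonzero coefficients, so it is annihilated by all but countably many $\partial_f$.

Since the $y_g$ form a transcendence basis of $K$ over $R$, we can define two derivations of $K$ for each $f$. Let $\delta_f$ agree with $\partial_f$ on $R$ and annihilate every $y_g$. Let $D_f$ be the partial derivative with respect to $y_f$, so that $D_f$ annihilates $R$ and the other $y_g$. Derivations extend uniquely to algebraic extensions, and so identities between them can be checked on $R$ and the $y_g$. In this way we see that all the $\delta_f$ and $D_g$ commute with one another, and that
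\begin{equation}\label{chainrule}
\partial_fz=\delta_fz+b_fD_fz\quad\mbox{for all }z\in K.
\end{equation}
Each $K_\alpha(\E)$ is closed under the $\delta_f$ and $D_f$. As we are in characteristic zero,
\begin{equation}\label{constants}
K_\alpha(\E)=\{z\in K_\alpha(\F):D_fz=0\mbox{ for all }f\notin\E\}.
\end{equation}

For $z\in K$ let
$$A(z)=\{f\in\F:\delta_fz\ne0\mbox{ or }D_fz\ne0\}.$$
This set is countable, because $z$ is algebraic over finitely many elements of $R$ and finitely many $y_f$. By (\ref{chainrule}), $\partial_fz=0$ for $f\notin A(z)$. Now put
$$Z_\alpha=\{z\in K_\alpha(\F):A(z)\mbox{ is $\alpha$-separated}\}.$$
The $Z_\alpha$ form an increasing chain with union $K$. If $z\in Z_\alpha$, then $z\in K_\alpha(A(z))$ by (\ref{constants}), so $\pi_\alpha z$ is defined and lies in $R_{\alpha+1}$. Moreover, $\{w\in K_\alpha(\F):A(w)\subseteq A(z)\}$ is a field, it is closed under all the $\delta_f$ and $D_f$, and it is contained in $Z_\alpha$. In particular
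\begin{equation}\label{closure}
\mbox{if $0\ne z\in Z_\alpha$, then $-z$, $1/z$, $D_fz$ and $(D_fz)/z$ belong to $Z_\alpha$.}
\end{equation}

\begin{Proposition}\label{order}
For every $\E\subseteq\F$, the field $K(\E)$ is order isomorphic to $\No$.
\end{Proposition}

\begin{proof}
We claim that $\pi_\alpha$ is injective on $Z_\alpha$. Let $z,z'\in Z_\alpha$ with $\pi_\alpha z=\pi_\alpha z'$. For $f\notin A(z')$ we have
$$0=\pi_\alpha\partial_fz'=\pi_\alpha\partial_fz=\pi_\alpha\delta_fz+(\pi_\alpha b_f)(\pi_\alpha D_fz).$$
Since $\delta_fz,D_fz\in K_\alpha(A(z))$, Lemma~\ref{indep}(iii) gives $\pi_\alpha D_fz=0$, and then Lemma~\ref{indep}(ii) gives $D_fz=0$. By (\ref{constants}), both $z$ and $z'$ lie in $K_\alpha(A(z'))$. As $\pi_\alpha$ is injective on that field, $z=z'$.

Thus $Z_\alpha$ embeds as an ordered set in $R_{\alpha+1}$, and is short. Hence $K$ and its subset $K(\E)$ are $\beta_1$-sets.

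For $z\in K$ and all large $\alpha$ we have $\pi_\alpha z\in R$ and $v(z-\pi_\alpha z)>\gamma_\alpha$. So $R$ is dense in $K$. Let $A<B$ be countable subsets of $K(\E)$. As $\Gamma$ has uncountable cofinality, there is a positive $\epsilon\in R$ with $2\epsilon<b-a$ for all $a\in A$ and $b\in B$. Choose a point of $R$ in each interval $(a,a+\epsilon)$ and in each interval $(b-\epsilon,b)$. Since $R$ is $\eta_1$, some element of $R$ lies between the two resulting sets, and hence between $A$ and $B$. So $K(\E)$ is $\eta_1$, and Fact~\ref{facts}(iii) applies.
\end{proof}

\subsection*{Parallel lines}

\begin{proof}[Proof of Theorem~\ref{groups}]
Theorem~\ref{positive} and Fact~\ref{facts}(i) show that (i) implies (ii), and Fact~\ref{facts}(iii) shows that (ii) implies (iii).

Suppose that $\cc\ge\kappa^+$. Let $\F_0$ be a family of size $\kappa$ that is not free. By Theorem~\ref{shelah} and Lemma~\ref{ladders}(ii) there is a family $\F_1$ of size $\kappa^+$ that is not the union of $\kappa$ free families. We may assume that $\F_0$ and $\F_1$ are disjoint. Carry out the construction with $\F=\F_0\cup\F_1$ and with $q$ constant. By Proposition~\ref{order}, $K$ is order isomorphic to $\No$. To refute (iii) we show that its additive group is not a $\beta_1$-group.

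All the $b_f$ are now equal. So for $f\in\F_0$ and $g\in\F_1$ the field $K$ contains
$$w(f,g)=x_gy_f-x_fy_g=x_ga_f-x_fa_g.$$
Suppose that the elements $w(f,g)$ are covered by an increasing chain $(G_\alpha)_{\alpha<\omega_1}$ of short subgroups. Each $v(G_\alpha)$ is short, and hence bounded in $\Gamma$. Choose a strictly increasing map $\alpha\mapsto\alpha^*$ on $\omega_1$ with $v(G_\alpha)<\gamma_{\alpha^*}$. Let $\rho(f,g)$ be the least $\alpha$ with $w(f,g)\in G_\alpha$.

Fix $g\in\F_1$. Since $\F_0$ is not free, the map $f\mapsto f\res\rho(f,g)^*$ is not injective on $\F_0$. Hence there are distinct $f,f'\in\F_0$ and $\alpha<\omega_1$ such that
$$\rho(f,g)=\rho(f',g)=\alpha\quad\mbox{and}\quad f\res\alpha^*=f'\res\alpha^*.$$
There are only $\kappa$ triples $(f,f',\alpha)$. So a single triple serves for all $g$ in some subfamily of $\F_1$ that is not free. This subfamily has distinct members $g,g'$ with $g\res\alpha^*=g'\res\alpha^*$. Then $G_\alpha$ contains
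\begin{align*}
z&=w(f,g)-w(f',g)-w(f,g')+w(f',g')\\
&=(x_g-x_{g'})(a_f-a_{f'})-(x_f-x_{f'})(a_g-a_{g'}).
\end{align*}
Both $a_f-a_{f'}$ and $a_g-a_{g'}$ have value greater than $\gamma_{\alpha^*}$, and therefore so does $z$. Thus $z=0$. But if $\{f,f',g,g'\}$ is $\beta$-separated, then the coefficient of $t^{p(f\res\beta)\gamma_\beta}$ in $z$ is $x_g-x_{g'}\ne0$, a contradiction.
\end{proof}

\begin{Remark}
The proof shows that the group generated by the $w(f,g)$ is already not a $\beta_1$-group. So whenever the question of Dales and Woodin has a negative answer, the least size of a counterexample is $\kappa^+$.
\end{Remark}

\section{$\beta_1$-Groups v. $\beta_1$-Fields}\label{fields}

For fields there are counterexamples as soon as CH fails, even if we prescribe both ordered groups of the field.

\begin{Theorem}\label{many}
Suppose that {\rm CH} fails. There are $2^{\cc}$ real closed fields, none of which embeds in another, whose ordered additive groups and ordered multiplicative groups of positive elements are isomorphic to those of $\No$. None of them is a $\beta_1$-field.
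\end{Theorem}

\begin{Corollary}
The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] {\rm CH};
\item[{\rm (ii)}] every ordered field that is a $\beta_1$-set is a $\beta_1$-field;
\item[{\rm (iii)}] every real closed field that is order isomorphic to $\No$ is isomorphic to $\No$.
\end{itemize}
\end{Corollary}

\begin{proof}
Under CH a $\beta_1$-set has size at most $\aleph_1$. A field of that size is the union of a chain of countable subfields, which gives (ii), and (iii) follows from \cite{EGH}. If CH fails, then Theorem~\ref{many} refutes both (ii) and (iii).
\end{proof}

We keep the notation of \S\ref{dense}, but from now on {\em $q$ is injective}.

\subsection*{The two groups}

We shall show that $\pi_\alpha$ is now injective on the additive and multiplicative groups generated by $Z_\alpha$. The first lemma is a substitute for Taylor expansion.

\begin{Lemma}\label{taylor}
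Let $z\in K_\alpha(\F)$. If $z$ and all its iterated derivatives $D_{f_1}\cdots D_{f_n}z$ lie in $\mm_\alpha$, then $z=0$.
\end{Lemma}

\begin{proof}
If $z\ne0$, there is a relation $u_0=u_1z+\dots+u_kz^k$ with all $u_j\in R_\alpha[y_f:f\in\F]$ and $u_0\ne0$. This polynomial ring lies in $O_\alpha$ and is closed under the $D_f$. By the Leibniz rule, $u_0$ and all its iterated derivatives lie in $\mm_\alpha$. But one of these is a nonzero element of $R_\alpha$, which is impossible.
\end{proof}

\begin{Lemma}\label{slope}
Let $f\in\F$, let $z_1,\dots,z_n\in Z_\alpha$, and let $u_j\in K_\alpha(A(z_j))$ for $j=1,\dots,n$. If $\sum u_j\partial_fz_j\in\mm_\alpha$, then $\sum u_jD_fz_j\in\mm_\alpha$.
\end{Lemma}

\begin{proof}
A term with $f\notin A(z_j)$ contributes to neither sum, so we may assume that $f\in A(z_j)$ for all $j$. Put
$$L_0=R_\alpha(\pi_\alpha a_g,\pi_\alpha b_g:g\in\F,\ g\res\alpha\ne f\res\alpha),$$
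and let $L$ be the real closure of $L_0(\pi_\alpha y_f)$. Since $p$ and $q$ are injective with disjoint ranges, (\ref{trunc}) shows that $\pi_\alpha a_f$ and $\pi_\alpha b_f$ are algebraically independent over $L_0$. The same is then true of $\pi_\alpha y_f$ and $\pi_\alpha b_f$. Hence $\pi_\alpha b_f\notin L$.

Each $A(z_j)$ is $\alpha$-separated and contains $f$, so its other members $g$ satisfy $g\res\alpha\ne f\res\alpha$. Therefore $\pi_\alpha K_\alpha(A(z_j))\subseteq L$. By (\ref{chainrule}) and the hypothesis,
$$\pi_\alpha\Big(\sum u_j\delta_fz_j\Big)+(\pi_\alpha b_f)\,\pi_\alpha\Big(\sum u_jD_fz_j\Big)=0.$$
The images of both sums lie in $L$. As $\pi_\alpha b_f\notin L$, the second image is $0$.
\end{proof}

\begin{Proposition}\label{twogroups}
The additive group of $K$ and its multiplicative group of positive elements are $\beta_1$-groups.
\end{Proposition}

\begin{proof}
Let $G_\alpha$ be the set of finite sums of elements of $Z_\alpha$, and let $M_\alpha$ be the set of finite products of positive elements of $Z_\alpha$. By (\ref{closure}) these are groups, and $G_\alpha$ is closed under every $D_f$. They form increasing chains with unions $K$ and $K^{>0}$. Since $\pi_\alpha$ maps both groups into the short field $R_{\alpha+1}$ and preserves $\le$, it suffices to show that $\pi_\alpha$ is injective on each.

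Let $z=\sum z_j\in G_\alpha\cap\mm_\alpha$, where $z_j\in Z_\alpha$. Then $\partial_fz\in\mm_\alpha$ for every $f$, so Lemma~\ref{slope} with $u_j=1$ gives $D_fz\in\mm_\alpha$. Thus $G_\alpha\cap\mm_\alpha$ is closed under every $D_f$. By Lemma~\ref{taylor}, $G_\alpha\cap\mm_\alpha=0$.

Now let $z=\prod z_j\in M_\alpha$, where $0<z_j\in Z_\alpha$, and suppose that $\pi_\alpha z=1$. For every $f$ we have $\sum(\partial_fz_j)/z_j=(\partial_fz)/z\in\mm_\alpha$. Lemma~\ref{slope} with $u_j=1/z_j$, together with (\ref{closure}), gives
$$\frac{D_fz}{z}=\sum\frac{D_fz_j}{z_j}\in G_\alpha\cap\mm_\alpha=0.$$
By (\ref{constants}), $z\in K_\alpha(\emptyset)=R_\alpha$. Hence $z=\pi_\alpha z=1$.
\end{proof}

\subsection*{Embeddings}

An embedding of real closed fields moves the real number $x_f$ only by an infinitesimal. If the target is closed under $\partial_f$, we can differentiate the image of $y_f$ and so realize the cut of the missing slope.

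\begin{Proposition}\label{embed}
Let $\E,\E'\subseteq\F$. If $K(\E)$ embeds in $K(\E')$, then $\E\setminus\E'$ is free.
\end{Proposition}

\begin{proof}
Let $\sigma:K(\E)\to K(\E')$ be a field embedding. It preserves the order, so $v(z)\le v(z')$ if and only if $v(\sigma z)\le v(\sigma z')$. Put $\theta_\alpha=v(\sigma(t^{\gamma_\alpha}))$. Then $0<2\theta_\alpha<\theta_\beta$ for $\alpha<\beta$. Let $\G$ be the set of $f\in\E\setminus\E'$ such that
\begin{equation}\label{kills}
\partial_f\sigma(\pi_\alpha a_f)=\partial_f\sigma(\pi_\alpha b_f)=0
\end{equation}
for all $\alpha<\omega_1$.

For each $f\in(\E\setminus\E')\setminus\G$ choose an ordinal $\alpha(f)$ at which (\ref{kills}) fails. The elements $\sigma(\pi_\alpha a_f)$ and $\sigma(\pi_\alpha b_f)$ depend only on $f\res\alpha$, and each element of $K$ is annihilated by all but countably many $\partial_f$. So $f\mapsto f\res\alpha(f)$ has countable fibers, and $(\E\setminus\E')\setminus\G$ is free. It remains to show that $\G$ is free.

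Let $f\in\G$. As $\sigma(x_f)$ and $x_f$ determine the same cut in $\Q$, we have $v(\sigma(x_f)-x_f)>0$. Hence $v(\partial_f\sigma(x_f)-1)>0$, and $\partial_f\sigma(x_f)$ has value $0$. Since $f\notin\E'$, the derivation $\partial_f$ annihilates $y_g$ for all $g\in\E'$, so it maps $K(\E')$ to itself. Thus
$$c_f=\frac{\partial_f\sigma(y_f)}{\partial_f\sigma(x_f)}\in K(\E').$$
The element $y_f-\pi_\alpha a_f-(\pi_\alpha b_f)x_f$ of $K(\E)$ has value at least $\gamma_{\alpha+1}$. Apply $\sigma$ and then $\partial_f$, and divide by $\partial_f\sigma(x_f)$. Using (\ref{kills}), we obtain
\begin{equation}\label{limit}
v\big(c_f-\sigma(\pi_\alpha b_f)\big)\ge\theta_{\alpha+1}\quad\mbox{for all }\alpha<\omega_1.
\end{equation}

For distinct $f,g\in\G$ let $\Delta(f,g)$ be the least $\alpha$ with $f\res\alpha\ne g\res\alpha$. For this $\alpha$ we have $\pi_\alpha b_f-\pi_\alpha b_g=t^{r\gamma_\alpha}-t^{s\gamma_\alpha}$ with distinct $r,s\in[1,2]$. This element has value in $[\gamma_\alpha,2\gamma_\alpha]$, and so by (\ref{limit})
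\begin{equation}\label{distance}
\theta_{\Delta(f,g)}\le v(c_f-c_g)\le2\theta_{\Delta(f,g)}.
\end{equation}

Let $\G_\beta=\{f\in\G:c_f\in Z_\beta\}$. We saw in the proof of Proposition~\ref{order} that $Z_\beta$ is short. So by (\ref{obs}) and (\ref{distance}), for each $f\in\G_\beta$ the set $\{\Delta(f,g):g\in\G_\beta,\ g\ne f\}$ is countable. If $\alpha(f)<\omega_1$ is an upper bound for it, then $f\mapsto f\res\alpha(f)$ is injective on $\G_\beta$. Thus $\G=\bigcup_{\beta<\omega_1}\G_\beta$ is a union of $\aleph_1$ free families, and is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
By Corollary~\ref{kappa} there is a family of size at most $\cc$ that is not free. Let $\F_\xi$, for $\xi<\cc$, be pairwise disjoint copies of it, obtained by replacing each $f$ with $\alpha\mapsto(\xi,f(\alpha))$. Carry out the construction with $\F=\bigcup_{\xi<\cc}\F_\xi$ and with $q$ injective. For $W\subseteq\cc$ put
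$$K_W=K\Big(\bigcup_{\xi\in W}\F_\xi\Big).$$
The additive group of $K_W$ and its multiplicative group of positive elements are divisible. They are $\eta_1$ by Proposition~\ref{order}, and they are $\beta_1$-groups by Proposition~\ref{twogroups}. By Fact~\ref{facts}(iii) they are isomorphic to the corresponding groups of $K_\emptyset=R\cong\No$.

By Proposition~\ref{embed}, $K_W$ embeds in $K_{W'}$ only if $W\subseteq W'$. Let $W$ range over $2^{\cc}$ pairwise incomparable subsets of $\cc$. Then none of the fields $K_W$ embeds in another. None embeds in $K_\emptyset=R$ either, so by Fact~\ref{facts}(iv) none is a $\beta_1$-field.
\end{proof}

\begin{Remark}
The fields $K_W$ have cardinality $\cc$, so the number $2^{\cc}$ is the largest possible. Each contains $R$ as a dense subfield. Hence they also have the same value group, residue field and Scott completion as $\No$.
\end{Remark}

\begin{thebibliography}{99}

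\bibitem{Al} N. L. Alling, On the existence of real-closed fields that are $\eta_\alpha$-sets of power $\aleph_\alpha$, {\em Trans. Amer. Math. Soc.} 103 (1962), 341--352.

\bibitem{AP} M. Aschenbrenner and N. Pynn-Coates, Characterizing the surreals of countable length, arXiv:2612.30277 (2026).

\bibitem{CK} S. Cox and J. Krueger, Indestructible guessing models and the continuum, {\em Fund. Math.} 239 (2017), 221--258.

\bibitem{DW} H. G. Dales and W. H. Woodin, {\em Super-Real Fields}, London Math. Soc. Monographs, New Series 14, Oxford University Press, 1996.

\bibitem{EGH} P. Erd\H os, L. Gillman and M. Henriksen, An isomorphism theorem for real-closed fields, {\em Ann. of Math.} 61 (1955), 542--554.

\bibitem{Ge} S. Geschke, On tightly $\kappa$-filtered Boolean algebras, {\em Algebra Universalis} 47 (2002), 69--93.

\bibitem{Hill} P. Hill, Isotype subgroups of totally projective groups, in {\em Abelian Group Theory}, Lecture Notes in Math. 874, Springer, 1981, 305--321.

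\bibitem{MSS} D. Marker, J. H. Schmerl and C. Steinhorn, Uncountable real closed fields with PA integer parts, {\em J. Symbolic Logic} 80 (2015), 490--502.

\bibitem{Mi} W. J. Mitchell, $I[\omega_2]$ can be the nonstationary ideal on ${\rm Cof}(\omega_1)$, {\em Trans. Amer. Math. Soc.} 361 (2009), 561--601.

\bibitem{MV} R. Mohammadpour and B. Veli\v ckovi\'c, Guessing models and the approachability ideal, {\em J. Math. Log.} 21 (2021), 2150003.

\bibitem{Sh} S. Shelah, Advances in cardinal arithmetic, in {\em Finite and Infinite Combinatorics in Sets and Logic}, Kluwer, 1993, 355--383.

\end{thebibliography}

\end{document}
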